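\documentclass[a4paper,oneside]{book}

\usepackage{amssymb,amsthm,amsmath,times,hyperref}
\usepackage{sectsty}
\chapterfont{\Large}
\sectionfont{\large}
\subsectionfont{\normalsize}
\numberwithin{equation}{chapter}

\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bbE}{\mathbf{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}
\newcommand{\step}[1]{\medskip\emph{#1}\quad}

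\begin{document}

\title{Finite models for invariant quantum states on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\pagestyle{plain}

\chapter{Introduction}

\section*{\emph{Invariant states and finite graphs}}

Bowen showed in~\cite{Bow03} that every shift-invariant probability measure over a finitely generated free group is a weak$^\ast$ limit of invariant measures with finite support. That theorem and its extensions~\cite{Ele10,EleLip10,BLS15} answer the question of Aldous and Lyons~\cite{AldLyo07} in the case of trees: any invariant random labelling of a tree can be imitated on finite graphs. For general graphs the answer is now known to be negative~\cite{BCLV,BCV}. In this paper we settle the question for trees when the labels are replaced by quantum spins.

Let $S$ be a nonempty finite set with an involution $s\mapsto s^{-1}$, which may have fixed points. The \textbf{tree group} on $S$ is
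\[\G := \langle S\mid ss^{-1} = e\ \hbox{for all}\ s \in S\rangle.\]
Its Cayley graph, with edges $\{g,sg\}$, is the $|S|$-regular tree, also called the Bethe lattice. Free groups and free products of copies of $\Z/2$ are examples. Write $B_R$ for the ball of radius $R$ about $e$.

Fix a finite-dimensional Hilbert space $H$. A \textbf{state} $\om$ on $\G$ is a family of density matrices $\om_K$ on $H^{\otimes K}$, one for each finite $K\subset \G$, which is consistent under partial traces. It is \textbf{invariant} if the bijection $k\mapsto kg$ carries $\om_K$ to $\om_{Kg}$ for all $K$ and $g$. We give states the weak$^\ast$ topology, which is that of convergence of every $\om_K$.

Now let $V$ be a finite set on which $\G$ acts. Its \textbf{girth} is the least length of a nontrivial element that fixes some point. If $K\subset B_R$ and the girth exceeds $2R$, then $k\mapsto kv$ is injective on $K$ for every $v\in V$. So a density matrix $\rho$ on $H^{\otimes V}$ has an \textbf{empirical marginal}
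\[\overline{\rho}_K := \frac{1}{|V|}\sum_{v\in V}\rho_{Kv}\]
on $H^{\otimes K}$. Any limit of empirical marginals along sets of diverging girth is an invariant state. Our main result is the converse.

\begin{mainthm}\label{thm:A}
For every invariant state $\om$ on a tree group $\G$, there are finite $\G$-sets $V_n$ with girths tending to infinity, and pure states $\rho^n$ on $H^{\otimes V_n}$, such that $\overline{\rho^n}_K \to \om_K$ for every finite $K\subset \G$.
\end{mainthm}

We prove Theorem~\ref{thm:A} in Section~\ref{sec:completion}. It assumes nothing about the entropy, entanglement or correlations of $\om$.

When $\G = \Z$ the theorem is easy, because we can restrict $\om$ to a long interval and ignore the ends. This fails once $|S|\ge 3$, since a fixed proportion of any finite subtree then lies on its boundary. The classical proofs avoid that difficulty by passing to the Markov chain with the same marginal on a ball, and then joining vertices whose labels agree on overlaps. Both steps copy information, and neither is available for quantum states. For instance, the singlet is a state of two qubits whose one-site marginals agree, but it is not the nearest-neighbour marginal of any state on a line.

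\section*{\emph{Tensor networks on the Bethe lattice}}

In place of Markov chains we use the following finite data. A \textbf{network} consists of
\begin{itemize}
\item a finite-dimensional Hilbert space $L_s$, called a \textbf{leg}, for each $s\in S$;
\item a density matrix $\psi$ on $H\otimes \bigotimes_{s} L_s$, whose marginal on $L_s$ we denote by $\s_s$;
\item positive semidefinite operators $\Phi_s$ on $L_s\otimes L_{s^{-1}}$, such that $\Phi_{s^{-1}}$ is $\Phi_s$ with its two factors exchanged, and
\begin{equation}\label{eq:BP}
\tr_2\big[\Phi_s(1\otimes \s_{s^{-1}})\big] = 1 \qquad (s\in S).
\end{equation}
\end{itemize}
Here $\tr_2$ is the partial trace over the second factor. Given a finite subtree $K$, put a copy of $\psi$ at each vertex. For each edge $\{g,sg\}$ of $K$, multiply by $\Phi_s$ acting on the $s$-leg of $g$ and the $s^{-1}$-leg of $sg$. Then trace out all the legs. By Lemma~\ref{lem:contraction}, the results are the marginals of an invariant state, which we call a \textbf{network state}.

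In the language of physics, this is a translation-invariant tree tensor network of finite bond dimension, with a purifying ancilla allowed at each site. Equation~\eqref{eq:BP} is its belief propagation equation (compare~\cite{TinFis23}).

\begin{mainthm}\label{thm:B}
Network states are dense among all invariant states on a tree group.
\end{mainthm}

For $\Z$, the density of finitely correlated states is due to Fannes, Nachtergaele and Werner~\cite[Prop. 2.6]{FNW92}, who also studied examples on trees~\cite{FNW92b}. On the Bethe lattice, invariant tensor networks are a standard numerical tool~\cite{NFGSS08,Nag11,LDX12}, and the quantum cavity method passes between that lattice and finite graphs of large girth~\cite{LSS08}. Whether such descriptions can reach every invariant state seems to have been open, although I have not seen it stated as a formal conjecture. The closest approximation theorem I know is Barthel's~\cite{Bar25}, which concerns finite trees and bounds the error in terms of entanglement across edges.

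Theorem~\ref{thm:B} is proved in Chapter~\ref{chap:cut}. To cut an edge of the tree, we give its near end a leg that holds a large window from the far side. We give its far end a leg that holds the mirror image of the same window in a canonical purification. For a sparse set of edges all these mirror images can coexist, and Lieb's concavity theorem shows that teleportation through the legs almost restores the state. Marginals that do not cross a new cut are preserved \emph{exactly}. So each edge is responsible for only one small error, and an exhaustion argument lets us cut them all.

Chapter~\ref{chap:assemble} deduces Theorem~\ref{thm:A}. There we start with many unconnected copies of $\psi$ and let a sequence of weak measurements decide which legs to join. The finite graph is the record of the outcomes.

\section*{\emph{Ground state energies}}

Let $h$ be a self-adjoint operator on $H^{\otimes W}$ for a finite set $W\subset\G$. Its \textbf{ground state energy density} is
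\[e(h) := \min\{\tr(\om_Wh):\ \om\ \hbox{an invariant state}\}.\]
On a finite $\G$-set $V$ of large girth, let $h_V := \sum_{v\in V}h_{Wv}$ be the sum of the translates of $h$. Write $\lambda_{\min}$ for the least eigenvalue.

\begin{mainthm}\label{thm:C}
\begin{itemize}
\item[a.] We have
\[e(h) = \lim_{\ell\to\infty}\inf\big\{\lambda_{\min}(h_V)/|V|:\ V\ \hbox{has girth greater than}\ \ell\big\}.\]
\item[b.] There is an algorithm which, given $S$, an interaction $h$ with entries in $\mathbf{Q}(i)$, and a rational $\eps > 0$, computes $e(h)$ to within $\eps$.
\item[c.] Let $h$ act on $H\otimes H$ and commute with the swap, and let $d\ge 2$. The infimum of the ground state energy per edge over finite $d$-regular graphs of girth greater than $\ell$ converges, as $\ell\to\infty$, to the least energy per edge of an automorphism-invariant state on the $d$-regular tree. This limit is also computable.
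\end{itemize}
\end{mainthm}

On $\Z^d$, computability follows by diagonalizing large boxes, and research concerns the finer question of complexity~\cite{WatCub21}. On a tree, finite subtrees give lower bounds of the kind introduced by Anderson~\cite{And51}, but they give no matching upper bounds. Nor does an arbitrary finite graph, because quantum states do not lift to covering spaces. The upper bounds in part (b) come from Theorem~\ref{thm:B}. See Section~\ref{sec:energy}.

\section*{\emph{Treeable groups}}

Invariant states are defined in the same way on any countable group $G$. Recall that $G$ is \textbf{treeable} if it has a free probability-preserving action whose orbits are the components of an acyclic Borel graph. This class includes amenable groups~\cite{OrnWei80} and Fuchsian groups~\cite{CGMT}, and so it covers the symmetry groups of hyperbolic planar lattices. Our last theorem says that every invariant state on such a group can be modelled along some sofic approximation.

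\begin{mainthm}\label{thm:D}
Let $\om$ be an invariant state on a treeable group $G$, let $F\subset G$ be finite, and let $\eps > 0$. Then there are a finite set $V$, a map $\pi:G\to\mathrm{Sym}(V)$, a subset $V_0$ with $|V_0|\ge(1-\eps)|V|$, and a density matrix $\rho$ on $H^{\otimes V}$ with these properties. For each $v\in V_0$, the map $g\mapsto\pi(g)v$ is injective on $F$, and $\pi(g)\pi(g')v = \pi(gg')v$ for all $g,g'\in F$. Moreover
\[\Big\|\frac{1}{|V|}\sum_{v\in V_0}\rho_{\pi(F)v} - \om_F\Big\|_1\le\eps.\]
\end{mainthm}

We derive this from Theorem~\ref{thm:A} in Section~\ref{sec:treeable}.

\part{PREPARATIONS}

\chapter{Notation and conventions}

All Hilbert spaces are finite-dimensional and have fixed orthonormal bases. Tensor products carry the product bases, and $a^\rmT$ denotes the transpose. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. A \textbf{channel} is a completely positive trace-preserving map. Any completely positive map that does not increase the trace of positive operators is a contraction for $\|\cdot\|_1$.

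Suppose that $C$ is a countable set with a \textbf{site space} $H_x$ at each point. For finite $K\subset C$, let $H_K := \bigotimes_{x\in K}H_x$. A state on $C$ is a consistent family of density matrices on these spaces. When $C$ is a tree, it is enough to specify them on finite subtrees. A density matrix is also called a state.

Tree groups are virtually free, hence residually finite, so each of them has finite actions of arbitrarily large girth. The next lemma lets us construct our finite models at random.

\begin{lem}\label{lem:mix}
Let $V_1,\dots,V_m$ be finite $\G$-sets of girth greater than $2R$, carrying states $\rho^1,\dots,\rho^m$. Any convex combination of the empirical marginals $\overline{\rho^i}_{B_R}$ can be approximated arbitrarily well by the empirical marginal of a pure state on a disjoint union of copies of the sets $V_i$.
\end{lem}

\begin{proof}
By taking spectral decompositions, we may assume that every $\rho^i$ is pure. By a small perturbation, we may assume that the weights $p_i$ are rational. Take $n_i$ copies of $(V_i,\rho^i)$, where $n_i|V_i|$ is proportional to $p_i$, and form the tensor product of all these states.
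\end{proof}

\chapter{Links and purifications}

\section{Links and contractions}

\begin{dfn}
Let $\s$ and $\s'$ be states on $L$ and $L'$. A \textbf{link} between them is an operator $\Phi\ge 0$ on $L\otimes L'$ such that
\[\tr_2[\Phi(1\otimes\s')] = 1_L \qquad\hbox{and}\qquad \tr_1[\Phi(\s\otimes 1)] = 1_{L'}.\]
\end{dfn}

Let $K$ be a finite tree with a site space at each vertex, and let some of its edges be declared \textbf{cut}. Removing those edges divides $K$ into \textbf{pieces}. Suppose that each cut edge $f$ has a leg attached at each of its ends, and an operator $\Phi_f$ on the product of these two legs. Vertices may carry further legs too. Suppose also that each piece $P$ has an operator $\psi_P$ on the product of its sites and legs. The \textbf{contraction} of these data is the operator
\begin{equation}\label{eq:contraction}
\tr_{\mathrm{legs}}\Big[\Big(\bigotimes_f\Phi_f\Big)\Big(\bigotimes_P\psi_P\Big)\Big]
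\end{equation}
on the sites of $K$. It is multilinear, and its trace norm is at most
\begin{equation}\label{eq:multilinear}
\prod_f\|\Phi_f\|\cdot\prod_P\|\psi_P\|_1.
\end{equation}
We may evaluate it one cut edge at a time, in any order. Call the data \textbf{consistent} if every $\psi_P$ is a state and every $\Phi_f$ is a link between the marginals on its two legs.

\begin{lem}\label{lem:contraction}
For consistent data the following hold.
\begin{itemize}
\item[a.] The contraction is a state. Its marginal on a subtree is the contraction of the data restricted to that subtree.
\item[b.] If we fix all the data apart from one $\psi_P$, then~\eqref{eq:contraction} is a channel as a function of $\psi_P$.
\end{itemize}
\end{lem}

\begin{proof}
Under the trace over the legs, we can move a square root of $\bigotimes_f\Phi_f$ to the right-hand side. This proves complete positivity.

Now trace out the site at a leaf $y$ of $K$. If $y$ is attached by an uncut edge, this just takes a marginal of the state of its piece. If it is attached by a cut edge $f$, then $\{y\}$ is a whole piece. What remains of it is the marginal on its leg for $f$, and the trace of this against $\Phi_f$ is the identity on the other leg. Removing leaves one at a time proves (a). If we remove only the vertices outside $P$, then we use no property of $\psi_P$. So the trace of~\eqref{eq:contraction} equals $\tr\,\psi_P$ for any operator $\psi_P$, which proves (b).
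\end{proof}

An approximate link is close to an exact one.

\begin{lem}\label{lem:repair}
Let $\s,\s'$ be states, let $\Phi^0\ge0$, and set $A := \tr_2[\Phi^0(1\otimes\s')]$ and $B := \tr_1[\Phi^0(\s\otimes1)]$. Suppose that $\|A-1\|\le\theta$ and $\|B-1\|\le\theta$. Let $m := \tr[\Phi^0(\s\otimes\s')]$. Then
\[\Phi := \frac{\Phi^0 + (1+\theta-A)\otimes1 + 1\otimes(1+\theta-B)}{2+2\theta-m}\]
is a link between $\s$ and $\s'$, and $\|\Phi-\Phi^0\|\le\theta(4+3\|\Phi^0\|)$.
\end{lem}

\begin{proof}
The two added terms are positive and have norm at most $2\theta$. Since $m = \tr(A\s) = \tr(B\s')$, the denominator lies in $[1+\theta,1+3\theta]$. The partial trace of the numerator against $\s'$ is $A+(1+\theta-A)+(1+\theta-m)$, which equals the denominator. The other condition is symmetrical.
\end{proof}

\section{Canonical purifications}

For a matrix $Y$ on $L$, let $|Y\rangle := \sum_{i,j}Y_{ij}\,e_i\otimes e_j\in L\otimes L'$, where $L'$ is a second copy of $L$. We call $L'$ the \textbf{mirror} of $L$. The \textbf{canonical purification} of a state $\s$ on $L$ is $\widehat{\s} := |\s^{1/2}\rangle\langle\s^{1/2}|$. It satisfies
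\begin{equation}\label{eq:purif}
\tr[\widehat{\s}(a\otimes b^\rmT)] = \tr(\s^{1/2}a\s^{1/2}b),
\end{equation}
so its marginals are $\s$ and $\s^\rmT$.

\begin{lem}[Teleportation]\label{lem:teleport}
There is a link $\Phi^\s$ between $\s$ and $\s^\rmT$, depending in a Borel way on $\s$, with the following property. Let $\alpha$ be a state on some space $M\otimes L$ with second marginal $\s$. If we contract the factor $L$ of $\alpha$ with the mirror factor of $\widehat{\s}$ using $\Phi^\s$, then the result is again $\alpha$.
\end{lem}

\begin{proof}
Let $u_i$ be orthonormal eigenvectors for the nonzero eigenvalues $\lambda_i$ of $\s$, and let $P$ be the projection onto their span. Then $|\s^{1/2}\rangle = \sum_i\lambda_i^{1/2}u_i\otimes\overline{u_i}$. Put $\phi := \sum_i\lambda_i^{-1/2}u_i\otimes\overline{u_i}$ and
\[\Phi^\s := |\phi\rangle\langle\phi| + (1-P)\otimes1 + P\otimes(1-P^\rmT).\]
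The partial traces of the three terms against $\s^\rmT$ are $P$, $1-P$ and $0$. Against $\s$ they are $P^\rmT$, $0$ and $1-P^\rmT$. So $\Phi^\s$ is a link.

The last two terms contribute nothing to the contraction, because the two legs are supported on $P$ and $P^\rmT$. For $w\in L$, applying $\langle\phi|$ to $w$ and the mirror factor of $|\s^{1/2}\rangle$ leaves the vector $Pw$ in the remaining factor. So the contraction is $(1\otimes P)\alpha(1\otimes P) = \alpha$.
\end{proof}

Canonical purification does not commute with taking marginals. The discrepancy does, however, have a sign. Let $\om$ be a state on a countable set $C$. For finite $K\subset C$, define a sesquilinear form on the operators on $H_K$ by
\[q_K(a,b) := \tr(\om_K^{1/2}a^\ast\om_K^{1/2}b).\]
It satisfies $q_K(a,a) = \tr|\om_K^{1/4}a\om_K^{1/4}|^2\ge0$. The Cauchy--Schwarz inequality gives $q_K(a,a)\le\|a\|^2$. As usual, we regard an operator on $H_K$ as acting on $H_{K'}$ whenever $K'\supset K$.

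\begin{lem}\label{lem:monotone}
If $K\subset K'$ and $a$ acts on $H_K$, then $q_{K'}(a,a)\le q_K(a,a)$.
\end{lem}

\begin{proof}
By Lieb's theorem~\cite[Thm. 1]{Lie73}, the function $\rho\mapsto\tr(\rho^{1/2}a^\ast\rho^{1/2}a)$ is concave on positive semidefinite matrices. It is unchanged if we conjugate $\rho$ by a unitary on $H_{K'\setminus K}$. The Haar average of these conjugates of $\om_{K'}$ is the tensor product of $\om_K$ with the maximally mixed state, and there the function equals $q_K(a,a)$.
\end{proof}

For any subset $C'$ of $C$, this lemma and polarization show that $q_K(a,b)$ converges as $K$ increases to $C'$, whenever $a$ and $b$ act on finitely many sites of $C'$. Call the limit $q_{C'}(a,b)$. By~\eqref{eq:purif}, the states $\widehat{\om_K}$ therefore converge to a state $\widehat{\om}^{C'}$ on the union of $C'$ and a mirror copy of it. This state takes the value $q_{C'}(a^\ast,b)$ on $a\otimes b^\rmT$. Its restrictions to the two copies are $\om$ and its transpose.

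The next estimate is useful because it is uniform over all intermediate sets.

\begin{lem}\label{lem:uniform}
Let $N_0\subset N\subset C'\subset C$, with $N$ finite. Let $n := \dim H_{N_0}$, let $e_{ij}$ be the matrix units on $H_{N_0}$, and set
\[\delta := \max_{i,j}\,(q_N-q_C)(e_{ij},e_{ij}).\]
Then the marginals of $\widehat{\om_N}$ and $\widehat{\om}^{C'}$ on $H_{N_0}\otimes H'_N$ differ by at most $n^2\sqrt{\delta}$ in trace norm.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:monotone}, the form $\Delta := q_N-q_{C'}$ on the operators on $H_N$ satisfies $0\le\Delta\le q_N-q_C\le q_N$. An operator of norm at most $1$ on $H_{N_0}\otimes H'_N$ can be written as $\sum_{i,j}e_{ij}\otimes b_{ij}^\rmT$ with $\|b_{ij}\|\le1$. Its expectations in the two states differ by $\sum_{i,j}\Delta(e_{ji},b_{ij})$. By the Cauchy--Schwarz inequality for $\Delta$, each term has modulus at most $\sqrt\delta$.
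\end{proof}

\subsection*{\emph{Notes and further references}}

Lemma~\ref{lem:teleport} is the postselected form of teleportation~\cite{BBCJPW93}. The forms $q_K$ are the self-polar forms of Woronowicz~\cite{Wor74}. Their convergence is a relative of the martingale theorem of Hiai and Tsukada~\cite{HiaTsu84} for the generalized conditional expectations of Accardi and Cecchini~\cite{AccCec82}. Shlyakhtenko has recently used the same pairing between an algebra and its mirror to define entropy for free group actions on von Neumann algebras~\cite{Shl26}.

\part{APPROXIMATION ON TREES}

\chapter{Approximation by network states}\label{chap:cut}

Throughout this chapter we fix an invariant state $\om$ on $\G$, a positive integer $D$, and $\eps>0$. We first approximate $\om$ by a network whose data vary measurably from vertex to vertex. Section~\ref{sec:finite-types} then reduces this to a single finite tensor.

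\section{Partial networks}

Let $X$ be the set of points of $[0,1]^\G$ whose coordinates are all distinct, and let $\mu$ be the product of Lebesgue measures. Then $\G$ acts freely on $X$ by $(gx)_k := x_{kg}$, and this action preserves $\mu$. Join $x$ to $sx$ for every $s\in S$. Each orbit becomes a copy of the Cayley tree. Since $\om$ is invariant, the rule $\om_{Kx} := \om_K$ defines a state on each orbit, independently of the choice of base point. We discard invariant null sets without comment. The \textbf{size} of a Borel set $E$ of edges is $\sum_s\mu\{x:\ \{x,sx\}\in E\}$.

\begin{dfn}
A \textbf{partial network} $\N$ consists of the following.
\begin{itemize}
\item[i.] A Borel set $E$ of \textbf{cut} edges. We refer to the components of the graph of uncut edges simply as \textbf{components}.
\item[ii.] Legs $L_{x,s} = \C^{k(x,s)}$ for $x\in X$ and $s\in S$. We require that $k(x,s) = k(sx,s^{-1})$, and that this equals $1$ if $\{x,sx\}$ is uncut.
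\item[iii.] A state on each component, for the enlarged site spaces $H_x := H\otimes\bigotimes_sL_{x,s}$.
\item[iv.] For each cut edge $\{x,sx\}$, a link between the marginals on $L_{x,s}$ and $L_{sx,s^{-1}}$.
\end{itemize}
The dimensions, the links, and the marginals on sets of the form $Kx$ must be Borel functions of $x$.
\end{dfn}

No joint state on different components is specified. If $K$ is a finite subtree of an orbit, then each piece of $K$ lies in one component, and so it carries a state. Let $\N_K$ be the resulting contraction, which is a state on $H^{\otimes K}$. Call $\N$ \textbf{admissible} if
\begin{equation}\label{eq:admissible}
\|\N_K-\om_K\|_1\le\eps\cdot\#\{\hbox{cut edges of}\ K\}
\end{equation}
for every subtree $K$ with at most $D$ vertices. For example, $\om$ itself is an admissible partial network with no cut edges.

We say that $\N'$ \textbf{extends} $\N$ if
\begin{itemize}
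\item every edge that is cut in $\N$ is also cut in $\N'$, with the same legs and link; and
\item on each component of $\N'$, tracing out the new legs gives the restriction of the state of the component of $\N$ that contains it.
\end{itemize}
This relation is transitive.

\section{Cutting a sparse set of edges}

\begin{prop}\label{prop:sparse}
If $\N$ is admissible and its uncut edges have positive size, then $\N$ has an admissible extension whose set of cut edges has strictly greater size.
\end{prop}

\begin{proof}
In this proof, sites always mean the enlarged sites of $\N$, and $\nu$ denotes the state of the relevant component of $\N$. The forms $q$ and the purifications are those of $\nu$.

\step{Step 1: choosing the edges.} Pick $s\in S$ so that the set $X_0$ of points $x$ for which $\{x,sx\}$ is uncut has positive measure. For $x\in X_0$, let $T(x)$ be the part of the component of $x$ that lies beyond this edge, on the side of $sx$. Let $N_R(x)$ be the set of vertices of $T(x)$ within distance $R$ of $sx$. For $R\ge D$, let $n(x)$ and $\delta_R(x)$ be the quantities in Lemma~\ref{lem:uniform} for
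\[N_0 := N_D(x),\qquad N := N_R(x),\qquad C := T(x).\]
These are Borel functions of $x$, and $\delta_R(x)\to0$ as $R\to\infty$ by the definition of $q_{T(x)}$. So we can fix $R\ge D$ such that
\[X_1 := \{x\in X_0:\ n(x)^2\sqrt{\delta_R(x)}\le\eps\}\]
has positive measure.

For each $x$, some rational interval contains $x_e$ but contains no other coordinate $x_g$ with $g\in B_{2R+2}$. There are countably many such intervals, so a single one works throughout a positive-measure Borel subset $X_2$ of $X_1$. Distinct points of $X_2$ in the same orbit are then more than $2R+2$ apart.

We now cut the \textbf{new edges} $\{x,sx\}$ for $x\in X_2$. Call $N(x) := N_R(x)$ the \textbf{window} of such an edge. The windows are pairwise disjoint, and no window contains both ends of a new edge. So $N(x)$ lies within the new component of $sx$. Also, a subtree with at most $D$ vertices contains at most one new edge.

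\step{Step 2: constructing the extension.} For $x\in X_2$, let $L_{x,s}$ be a copy of $H_{N(x)}$, and let $L_{sx,s^{-1}}$ be a copy of the mirror $H'_{N(x)}$. We identify these with standard spaces by using a fixed ordering of $\G$. Use the link $\Phi^\s$ from Lemma~\ref{lem:teleport}, where $\s := \nu_{N(x)}$.

Let $C$ be a new component, and put
\[C^+ := C\cup\bigcup_{x\in X_2\cap C}N(x).\]
This is a disjoint union, and it is contained in one component of $\N$. To define the new state on $C$, start from $\widehat{\nu}^{C^+}$, and assign its factors as follows:
\begin{itemize}
\item the original sites in $C$ remain the sites of $C$;
\item for $x\in X_2\cap C$, the original sites in $N(x)$ become the leg $L_{x,s}$;
\item for $x\in X_2$ with $sx\in C$, the mirror sites in $N(x)$ become the leg $L_{sx,s^{-1}}$.
\end{itemize}
Trace out all the other mirror sites. The third assignment makes sense because these windows are disjoint subsets of $C$.

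The two legs of a new edge have marginals $\s$ and $\s^\rmT$, so $\Phi^\s$ is a link between them. Tracing out the new legs leaves the restriction of $\nu$ to $C$. The new marginals are Borel, since they are limits of continuous functions of old marginals along the balls in $C^+$. So we have defined a partial network $\N'$ that extends $\N$.

\step{Step 3: estimating the error.} Let $K$ be a subtree with at most $D$ vertices. If it contains no new edge, then $\N'_K = \N_K$. Otherwise it contains exactly one, say $\{x,sx\}$ with $x\in X_2$. This edge divides an old piece $P$ into new pieces $P_1\ni x$ and $P_2\ni sx$, and $P_2\subset N_D(x)$.

The new state on $P_1$ and the leg $L_{x,s}$ is $\alpha := \nu_{P_1\cup N(x)}$. Let $C$ be the new component of $sx$. The new state on $P_2$ and the leg $L_{sx,s^{-1}}$ is the marginal $\beta$ of $\widehat{\nu}^{C^+}$ on $H_{P_2}\otimes H'_{N(x)}$. Let $\beta_0$ be the marginal of $\widehat{\nu_{N(x)}}$ on the same space. Since
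\[N_D(x)\subset N(x)\subset C^+\subset T(x),\]
Lemma~\ref{lem:uniform} gives $\|\beta-\beta_0\|_1\le\eps$.

By Lemma~\ref{lem:teleport}, the contraction of $\alpha$ with $\beta_0$ across the new edge is exactly $\nu_P$. By Lemma~\ref{lem:contraction}(b), the contraction of $\alpha$ with $\beta$ is therefore within $\eps$ of $\nu_P$. All the other pieces of $K$ are unchanged once their new legs are traced out. So a second appeal to Lemma~\ref{lem:contraction}(b) gives $\|\N'_K-\N_K\|_1\le\eps$. Since $K$ has gained one cut edge, \eqref{eq:admissible} holds for $\N'$.
\end{proof}

\begin{rmk}
For a single edge one could use the mirror of the whole half-tree $T(x)$. But different half-trees overlap, and nothing makes their mirrors compatible with each other. This is why we purify $C^+$, and why we need the uniformity in Lemma~\ref{lem:uniform}. \fin
\end{rmk}

\section{Cutting every edge}

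\begin{prop}\label{prop:all}
There is an admissible partial network in which every edge is cut.
\end{prop}

\begin{proof}
Let $\N^1$ be $\om$ with no cut edges. Given $\N^n$, let $m_n$ be the supremum of the sizes of the cut sets of its admissible extensions. Choose one such extension $\N^{n+1}$ whose cut set has size at least $m_n-1/n$.

Let $E$ be the union of the cut sets of all the $\N^n$. Each edge of $E$ receives its legs and link at some finite stage, and they never change afterwards. Let $P$ be a finite subtree with no edge in $E$. For large $n$, every edge of $E$ that touches $P$ is already cut. From then on, the definition of extension shows that the state on $P$ and its legs does not depend on $n$. These eventual values are consistent and Borel, so they define a partial network $\N$ with cut set $E$ which extends every $\N^n$. For each finite subtree $K$ we have $\N_K = \N^n_K$ for all large $n$, so $\N$ is admissible.

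Suppose that the uncut edges of $\N$ have positive size. Then Proposition~\ref{prop:sparse} gives an admissible extension whose cut set is larger by some $\gamma>0$. This also extends every $\N^n$, contradicting the choice of $\N^{n+1}$ once $1/n<\gamma$.
\end{proof}

\section{Reduction to a single tensor}\label{sec:finite-types}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $K$ be a ball about $e$, and take $D := |K|$. We find a network state whose marginal on $K$ is within $(D+2)\eps$ of $\om_K$. Since $K$ and $\eps$ are arbitrary, this suffices.

\step{Step 1: bounded data.} Take $\N$ from Proposition~\ref{prop:all}. Its components are single points, so it consists of a state $\psi_x$ on $H_x$ for each $x$, together with links $\Phi_{x,s}$ on $L_{x,s}\otimes L_{sx,s^{-1}}$. Write $\s_{x,s}$ for the marginal of $\psi_x$ on $L_{x,s}$.

Choose a large number $M\ge1$. Wherever the legs of an edge have dimension greater than $M$, or its link has norm greater than $M$, trace out those legs and replace the link by the scalar $1$. This alters $\N_{Kx}$ only if $Kx$ contains such an edge, and the probability of that tends to $0$ as $M\to\infty$. So we can fix $M$ such that, after this change,
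\begin{equation}\label{eq:truncated}
\Big\|\int\N_{Kx}\,d\mu(x)-\om_K\Big\|_1\le(D+1)\eps.
\end{equation}

\step{Step 2: labels.} Let $\delta>0$ be small. By compactness, there is a Borel map $a$ from $X$ to a finite set with the following property. If $a(x) = a(y)$, then $x$ and $y$ have the same leg dimensions, and
\[\|\psi_x-\psi_y\|_1\le\delta\qquad\hbox{and}\qquad\|\Phi_{x,s}-\Phi_{y,s}\|\le\delta\quad(s\in S).\]
Define further labels by
\[b(x) := (a(gx))_{g\in K},\qquad c_s(x) := (b(x),b(sx)),\qquad \xi(x) := (c_s(x))_{s\in S}.\]
We consider only values that occur with positive probability, and we write $p_s(c)$ and $p(\xi)$ for their probabilities. If $c^\ast$ denotes the reversal of the pair $c$, then $c_{s^{-1}}(sx) = c_s(x)^\ast$. Hence $p_{s^{-1}}(c^\ast) = p_s(c)$.

Form the conditional expectations
\[\psi_\xi := \bbE[\psi_x\mid\xi(x) = \xi],\quad \s_{s,c} := \bbE[\s_{x,s}\mid c_s(x) = c],\quad \Phi^0_{s,c} := \bbE[\Phi_{x,s}\mid c_s(x) = c].\]
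Suppose that $c_s(x) = c$. Since $c$ determines both $a(x)$ and $a(sx)$, the operators $\s_{s,c}$, $\s_{s^{-1},c^\ast}$ and $\Phi^0_{s,c}$ are within $\delta$ of $\s_{x,s}$, $\s_{sx,s^{-1}}$ and $\Phi_{x,s}$, respectively. So Lemma~\ref{lem:repair} applies with $\theta := (M+1)\delta$. It gives a link $\Phi_{s,c}$ between $\s_{s,c}$ and $\s_{s^{-1},c^\ast}$ which is within $O_M(\delta)$ of $\Phi_{x,s}$. The formula in that lemma is symmetrical, so $\Phi_{s^{-1},c^\ast}$ is $\Phi_{s,c}$ with its factors exchanged.

\step{Step 3: the network.} Let $L_{s,c}$ be the space on which $\s_{s,c}$ acts, and put $L_s := \bigoplus_cL_{s,c}$. Define
\[\psi := \bigoplus_\xi p(\xi)\psi_\xi\qquad\hbox{and}\qquad\Phi_s := \bigoplus_cp_s(c)^{-1}\Phi_{s,c}.\]
Here the term of $\psi$ indexed by $\xi = (c_s)_s$ acts on $H\otimes\bigotimes_sL_{s,c_s}$. The term of $\Phi_s$ indexed by $c$ acts on $L_{s,c}\otimes L_{s^{-1},c^\ast}$. Both operators vanish on all other summands. The marginal of $\psi$ on $L_s$ is $\bigoplus_cp_s(c)\s_{s,c}$, so~\eqref{eq:BP} holds and we have a network.

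Expand its marginal on $K$ as a sum over labellings $(\xi_g)_{g\in K}$. A labelling contributes only if, for each edge $\{g,sg\}$, the $s$-entry $c$ of $\xi_g$ is the reversal of the $s^{-1}$-entry of $\xi_{sg}$. Its contribution is then the contraction of the operators $\psi_{\xi_g}$ and $\Phi_{s,c}$, multiplied by
\[\prod_{g\in K}p(\xi_g)\Big/\prod_{\mathrm{edges}}p_s(c).\]
By summing over leaves, we see that these weights form a probability distribution under which $\xi_e$ has law $p$.

Let $b_g$ be the $b$-label contained in $\xi_g$. Along an edge, $(b_g,b_{sg})$ equals $(b(x),b(sx))$ for some $x$. Hence $b_{sg}(k) = b_g(ks)$ whenever $k$ and $ks$ lie in $K$. Applying this along the path from $e$ to $g$ gives $b_g(e) = b_e(g)$ for every $g\in K$. Therefore the family of $a$-labels $(b_g(e))_{g\in K}$ has the same law as $(a(gx))_{g\in K}$ has under $\mu$.

Couple a labelling with a point $x$ so that these two families agree. Then the data of the two contractions differ by $O_M(\delta)$ at each vertex and each edge. By multilinearity and~\eqref{eq:multilinear}, the marginal of our network state on $K$ is within $O_{M,D}(\delta)$ of $\int\N_{Kx}\,d\mu(x)$. Taking $\delta$ small and using~\eqref{eq:truncated} completes the proof.
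\end{proof}

\subsection*{\emph{Notes and further references}}

The labels in Step 2 are the classical device for approximating a process on a tree by a Markov chain, as in~\cite{Bow03,EleLip10}. In that setting they are all one needs to prove Theorem~\ref{thm:B}. Here they can be used only after Proposition~\ref{prop:all} has moved all the entanglement across edges into finite-dimensional legs.

\chapter{From networks to finite graphs}\label{chap:assemble}

Fix a network $(L_s,\psi,\Phi_s)$ with leg marginals $\s_s$, and let $M := \max(1,\max_s\|\Phi_s\|)$. If we contracted this network directly on a finite graph, the cycles of the graph could bias the result, however long they were. We therefore use only trace-preserving operations, and we let their outcomes choose the graph.

\section{Joining legs by weak measurements}

Let $\tau>0$, let $T$ be an integer greater than $\tau M$, and put $\eta := \tau/T$. Let $\widetilde\G$ be the tree group on $S\times\{1,\dots,T\}$, with $(s,t)^{-1} := (s^{-1},t)$. Let $V$ be a finite $\widetilde\G$-set of large girth.

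Start with a copy of $\psi$ at each point of $V$, all in tensor product. A \textbf{port} is a pair $(v,s)$. It holds the $s$-leg of $v$ and a classical flag, which initially reads `free'. For each $t$, the rule
\[(v,s)\ \longleftrightarrow\ \big((s,t)v,\,s^{-1}\big)\]
is a perfect matching of the ports. In round $t = 1,\dots,T$, we apply the following \textbf{test} to each pair in this matching. If either port is not free, do nothing. If both are free, measure their legs using the two Kraus operators
\[(\eta\Phi_s)^{1/2}\quad\hbox{(success)}\qquad\hbox{and}\qquad Q_s := (1-\eta\Phi_s)^{1/2}\quad\hbox{(failure)}.\]
On success, mark both ports as no longer free, and join $v$ to $(s,t)v$ by an edge labelled $s$. The symmetry between $\Phi_s$ and $\Phi_{s^{-1}}$ makes this independent of the order of the pair.

At the end we have a random labelled graph on $V$, in which each port is used at most once. We also have a state $\rho$ on $H^{\otimes V}$, obtained by conditioning on all the outcomes and tracing out the legs.

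To analyse this procedure, define maps $\Lambda_{s,t}$ on the operators on $L_s$ as follows. Let $\Lambda_{s,0} := \id$ and $\Lambda_{s,t} := \Theta_{s,t}\circ\Lambda_{s,t-1}$, where
\begin{equation}\label{eq:Theta}
\Theta_{s,t}(Y) := (1-\tr\,\alpha)Y + \tr_2[Q_s(Y\otimes\alpha)Q_s]\qquad\hbox{with}\quad\alpha := \Lambda_{s^{-1},t-1}(\s_{s^{-1}}).
\end{equation}
By induction, these maps are completely positive and do not increase the trace. Finally, using adjoints for the trace pairing, put
\[\widetilde\Phi_s := \sum_{t=1}^T\eta\,(\Lambda_{s,t-1}\otimes\Lambda_{s^{-1},t-1})^\ast(\Phi_s).\]

Let $K := B_R$ and $v\in V$. Let $J_v$ be the event that the reduced word of every $g\in K$ can be followed from $v$ along the edges we have formed. On this event, denote the endpoint by $gv$.

\begin{lem}\label{lem:local}
If $V$ has girth greater than $2(R+T)$, then $\bbE[1_{J_v}\rho_{Kv}]$ is the contraction on $K$ with $\psi$ at each vertex and $\widetilde\Phi_s$ on each edge $\{g,sg\}$.
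\end{lem}

\begin{proof}
The event $J_v$ is a disjoint union over the choices of the round $t_f$ in which each edge $f$ of $K$ is formed. Fix such a choice. It determines a copy $\widetilde K$ of $K$ in the Schreier graph of $\widetilde\G$ on $V$, rooted at $v$, and the event in question is that the tests on the edges of $\widetilde K$ all succeed.

Say that one test precedes another if it occurs in an earlier round and they share a port, and take the transitive closure of this relation. Consider the tests that neither belong to $\widetilde K$ nor precede a test of $\widetilde K$. We may postpone all of these to the end. They preserve the trace and do not act on the sites, so we may then omit them.

Let $(u,s)$ be a port of $\widetilde K$, lying on the edge $f$. Its \textbf{history} consists of the tests at this port before round $t_f$ and the tests that precede those. The other ports in this history are reached from $u$ along paths whose rounds are less than $t_f$ and strictly decrease. The first edge of such a path is not in $\widetilde K$, because the only edge of $\widetilde K$ that leaves $u$ with letter $s$ has round $t_f$. All these paths remain within distance $R+T$ of $v$. By the assumption on the girth, the ports reached in this way, from all the ports of $\widetilde K$, lie at distinct vertices outside $\widetilde K$. Their legs therefore start in the product of their marginal states, and are independent of the vertices of $\widetilde K$.

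It follows by induction on $t$ that, on the event that such a port $(u',s')$ is still free after round $t$, the tests so far have applied the map $\Lambda_{s',t}$ to its leg. Indeed, its partner in round $t$ has a disjoint history. By the inductive hypothesis, that partner is free with unnormalized state $\alpha$ as in~\eqref{eq:Theta}, and is already used with probability $1-\tr\,\alpha$. These two cases give the two terms of $\Theta_{s',t}$. The same reasoning applies to the ports of $\widetilde K$ themselves.

So success on an edge $f = \{g,sg\}$ in round $t_f$ contributes the operator
\[\eta\,(\Lambda_{s,t_f-1}\otimes\Lambda_{s^{-1},t_f-1})^\ast(\Phi_s)\]
to the contraction. Summing over each $t_f$ separately gives the result.
\end{proof}

The link condition implies that a failed test leaves a leg undisturbed to first order in $\eta$. This is the reason for the next lemma.

\begin{lem}\label{lem:weak}
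For each $s$ we have $\lim_{\tau\to\infty}\limsup_{T\to\infty}\|\widetilde\Phi_s-\Phi_s\| = 0$.
\end{lem}

\begin{proof}
Let $r_0 := 1$ and $r_t := r_{t-1}-\eta r_{t-1}^2$. Then $0<r_t\le1$ and $1/r_t\ge1/r_{t-1}+\eta$, so $r_T\le1/(1+\tau)$. Using the norm on maps induced by the trace norm, put
\[\delta_t := \max_s\|\Lambda_{s,t}-r_t\,\id\|.\]

Since $0\le\eta\Phi_s\le\eta M<1$, we have
\[\|Q_s-1\|\le\eta M\qquad\hbox{and}\qquad\|Q_s-1+\eta\Phi_s/2\|\le\eta^2M^2/2.\]
Substituting into~\eqref{eq:Theta} gives
\[\Big\|\Theta_{s,t}(Y)-Y+\frac\eta2(AY+YA)\Big\|_1\le2\eta^2M^2\|Y\|_1,\qquad\hbox{where}\ A := \tr_2[\Phi_s(1\otimes\alpha)].\]
Now $\|\alpha-r_{t-1}\s_{s^{-1}}\|_1\le\delta_{t-1}$, so~\eqref{eq:BP} gives $\|A-r_{t-1}\|\le M\delta_{t-1}$. Therefore
\[\|\Theta_{s,t}-(1-\eta r_{t-1})\id\|\le\eta M\delta_{t-1}+2\eta^2M^2.\]
Since $\Theta_{s,t}$ is a contraction and
\[\Lambda_{s,t}-r_t\,\id = \Theta_{s,t}\circ(\Lambda_{s,t-1}-r_{t-1}\id)+r_{t-1}\big(\Theta_{s,t}-(1-\eta r_{t-1})\id\big),\]
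we obtain $\delta_t\le(1+\eta M)\delta_{t-1}+2\eta^2M^2$. As $\delta_0 = 0$, this yields $\delta_t\le2\eta Me^{\tau M}$ for all $t\le T$.

For fixed $\tau$, this bound tends to $0$ as $T\to\infty$. The legs are finite-dimensional and $\eta T = \tau$, so
\[\widetilde\Phi_s = \sum_{t=1}^T\eta r_{t-1}^2\Phi_s+o(1) = (1-r_T)\Phi_s+o(1).\]
Now let $\tau\to\infty$.
\end{proof}

\section{Completing the graph}\label{sec:completion}

Some ports remain free at the end of the procedure. We close them up without creating short cycles, and without disturbing the edges that we already have.

\begin{lem}\label{lem:complete}
Suppose that $V$ has girth greater than $\ell$ as a $\widetilde\G$-set. For any outcome of the procedure, there are a finite set $Z$ and an action of $\G$ on $V\times Z$, of girth greater than $\ell$, such that $s(v,z) = (v',z)$ whenever $v$ has been joined to $v'$ by an edge labelled $s$.
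\end{lem}

\begin{proof}
Let $U$ be the set of free ports. The letters $s$ and $s^{-1}$ occur equally often in $U$. So we can choose an involution $\iota$ of $U$ that inverts the letter of each port, taking $\iota$ to be the identity on those ports with $s = s^{-1}$. Let $Z$ be a finite set of girth greater than $\ell$ for the tree group on $(U,\iota)$; take a single point if $U$ is empty. For used ports, define the action as in the statement. If $u = (v,s)$ is free and $\iota(u) = (v',s^{-1})$, put $s(v,z) := (v',uz)$. This is an action of $\G$.

Follow a nonempty reduced word of length at most $\ell$ from $(v,z)$. A nonempty stretch of it that uses only formed edges lifts to a reduced word in $\widetilde\G$, so it cannot return to its starting vertex in $V$. In particular, if the word uses no free ports then it moves $v$. Otherwise, let $u_1,\dots,u_m$ be the free ports by which it leaves vertices, in order. If $u_{i+1} = \iota(u_i)$, then the stretch between these two steps returns to its starting vertex, so it is empty. The word would then contain consecutive letters $s$ and $s^{-1}$, which is impossible. So $u_m\cdots u_1$ is reduced, and it moves $z$.
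\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $K := B_R$, let $\ell\ge2R$, and let $\eps>0$. By Theorem~\ref{thm:B}, choose a network state $\nu$ with $\|\nu_K-\om_K\|_1\le\eps$. By Lemmas~\ref{lem:local} and~\ref{lem:weak} and the bound~\eqref{eq:multilinear}, we can choose $\tau$, then $T$, and then $V$ of girth greater than $\max(\ell,2(R+T))$, so that
\[\|\bbE[1_{J_v}\rho_{Kv}]-\nu_K\|_1\le\eps\qquad(v\in V).\]
Taking traces shows that each $J_v$ has probability at least $1-\eps$.

For each outcome, take the $\G$-set $V\times Z$ from Lemma~\ref{lem:complete}, and give it the state $\rho^{\otimes Z}$. On the event $J_v$, the marginal of this state on $K(v,z)$ is $\rho_{Kv}$ for every $z$. So its empirical marginal on $K$, averaged over the finitely many outcomes, is within $3\eps$ of $\om_K$. By Lemma~\ref{lem:mix}, a single pure state on a finite $\G$-set of girth greater than $\ell$ comes within $4\eps$. Finally, let $R,\ell\to\infty$ and $\eps\to0$.
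\end{proof}

\subsection*{\emph{Notes and further references}}

The idea that a measurement can select which leg is used, so that no unitary correction is needed, comes from the port-based teleportation of Ishizaka and Hiroshima~\cite{IshHir08}. Strelchuk, Horodecki and Oppenheim showed that the unused ports can be recycled~\cite{SHO13}. We need to use nearly all the ports, but only local marginals have to be accurate. Building the matching through many sparse rounds is in the spirit of R\"odl's nibble~\cite{Rod85}.

\chapter{Ground states and other groups}

\section{Energy densities}\label{sec:energy}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{Part (a).}\quad The infimum is non-decreasing in $\ell$, so the limit exists. For a state $\rho$ on $V$ we have $\tr(\rho h_V)/|V| = \tr(\overline\rho_Wh)$. Applying Theorem~\ref{thm:A} to a minimizer for $e(h)$ shows that the limit is at most $e(h)$. Conversely, take ground states on nearly optimal sets of diverging girth. Along a subsequence, their empirical marginals converge to an invariant state. So the limit is at least $e(h)$.

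\step{Part (b).} For $B_R\supset W$, let $e_R$ be the minimum of $\tr(\rho_Wh)$ over states $\rho$ on $H^{\otimes B_R}$ with the following property: for each $s\in S$, the map $k\mapsto ks$ carries the marginal on $B_R\cap B_Rs^{-1}$ to the marginal on $B_Rs\cap B_R$. Then $e_R\le e(h)$. Any subsequential limit of minimizers is an invariant state, so $e_R\to e(h)$.

On the other hand, Theorem~\ref{thm:B} shows that $e(h)$ is the infimum of the energies of network states. Once the dimensions of the legs are fixed, the networks form a semialgebraic set defined over $\mathbf{Q}$, and the energy is a polynomial function on it.

For rational $t$, consider the assertions `$e_R>t$' and `some network with these leg dimensions has energy less than $t+\eps$'. Both are first-order sentences about the ordered field of real numbers, so they are decidable by Tarski's theorem~\cite{Tar51}. Search through all choices of $R$, the leg dimensions and $t$ until both are true. This search terminates, and then $t<e(h)<t+\eps$.

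\step{Part (c).} Let $\G$ be the free product of $d$ copies of $\Z/2$, and put $h' := d^{-1}\sum_sh_{\{e,s\}}$. Let $e_{\mathrm{fin}}$ be the limit in the statement, and let $e_{\mathrm{aut}}$ be the least energy per edge of an automorphism-invariant state. A finite $\G$-set $V$ of large girth defines a $d$-regular graph of the same girth, and $h'_V/|V|$ is its Hamiltonian divided by its number of edges. So part (a) gives $e_{\mathrm{fin}}\le e(h')$. Right translations are automorphisms of the tree, so $e(h')\le e_{\mathrm{aut}}$.

Now take a state on a finite $d$-regular graph of large girth. For a small subtree $K$ of the infinite tree, average the marginals of this state over all embeddings of $K$ into the graph. These averages are consistent, because each embedding of $K$ has the same number of extensions to any given larger subtree that is still small compared with the girth. They are also compatible with isomorphisms between subtrees. So their subsequential limits are automorphism-invariant states, and this gives $e_{\mathrm{aut}}\le e_{\mathrm{fin}}$. All three quantities are therefore equal, and part (b) computes them.
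\end{proof}

\begin{rmk}
The limit in part (a) cannot be replaced by an infimum over all finite actions. For example, let $\G = \Z$ and $W = \{0,1\}$, and let $-h$ be the projection onto the singlet. The action on two points has energy density $-1$, but $e(h)>-1$. \fin
\end{rmk}

\section{Treeable groups}\label{sec:treeable}

We encode the group $G$ by classical labels on a tree group, following the method that Elek and Lippner used for equivalence relations~\cite{EleLip10}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We may assume that $F$ is symmetric and contains $e$. Let $E := F^2$ and let $\delta>0$ be small. The implied constants below depend only on $F$.

\step{Step 1: words.} Let $G$ act freely on $(X,\mu)$, preserving $\mu$, with orbits spanned by an acyclic Borel graph. By the Feldman--Moore theorem~\cite{FelMoo77}, the orbit relation is the union of the graphs of countably many Borel involutions. So the edges can be partitioned into Borel matchings, indexed by $1,2,\dots$. Let the letter $i$ act on $X$ by swapping the ends of each edge of the $i^{\mathrm{th}}$ matching and fixing all other points. This involution preserves $\mu$.

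For $g\in G$, the path from $x$ to $gx$ spells a reduced word $w_g(x)$ in these letters, and $w_g(x)x = gx$. For fixed $x$, different elements $g$ give different words, and $w_e(x)$ is empty. Since the graph is acyclic,
\begin{equation}\label{eq:cocycle}
w_{gg'}(x) = w_g(g'x)\,w_{g'}(x).
\end{equation}
Let $\G$ be the free product of the copies of $\Z/2$ generated by $1,\dots,n$, and let $B_n$ be its $n$-ball. Define $\lambda(x) := (w_g(x))_{g\in E^2}$ if all these words lie in $B_n$, and $\lambda(x) := \ast$ otherwise. Choose $n$ so large that $\mu\{\lambda = \ast\}\le\delta$. Let $A$ be the finite set of values of $\lambda$.

\step{Step 2: a state on $\G$.} Given $x$, call an edge $\{\gamma,i\gamma\}$ of the Cayley tree of $\G$ \textbf{real} if $i\gamma x\ne\gamma x$. On each component of the real edges, the map $\gamma\mapsto\gamma x$ is an injection into a $G$-orbit. That orbit carries a copy of $\om$, which we pull back to the component. Take the product of these states over all components, and adjoin the basis vector $\lambda(\gamma x)$ of $\C^A$ at each vertex $\gamma$. This construction is equivariant in $x$. So its average over $\mu$ is an invariant state $\om'$ on $\G$ with site space $H\otimes\C^A$.

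By Theorem~\ref{thm:A}, there is a state on a finite $\G$-set $V$ of girth greater than $2n$ whose empirical marginal on $B_n$ is within $\delta$ of $\om'_{B_n}$. Measure every factor $\C^A$ in its basis. On average this does not increase the error, because $\om'$ is diagonal in those factors. The result is a random labelling of $V$ by $A$, and a conditional state $\rho$ on $H^{\otimes V}$. If the label of $v$ is not $\ast$, write its entries as $w_g(v)$.

\step{Step 3: permutations.} Call $v$ \textbf{good} if neither $v$ nor any point $w_{g'}(v)v$ with $g'\in E$ is labelled by $\ast$, and if
\[w_{gg'}(v) = w_g\big(w_{g'}(v)v\big)\,w_{g'}(v)\qquad(g,g'\in E).\]
This depends only on the labels in $B_nv$. By~\eqref{eq:cocycle}, it has probability $1-O(\delta)$ under $\om'$. So the expected proportion of good points is $1-O(\delta)$.

For $g\in E$, the map $v\mapsto w_g(v)v$ is injective on good points, since $v$ is recovered from its image $u$ as $w_{g^{-1}}(u)u$. Extend this map to a permutation $\pi(g)$ of $V$, and let $\pi$ be the identity outside $E$. Let $V_0$ be the set of points $v$ such that $v$ and all the points $\pi(g)v$ for $g\in F$ are good. Its expected proportion is $1-O(\delta)$. On $V_0$, the required multiplicativity follows from goodness, and the required injectivity follows from the girth.

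Finally, consider the operation on states on $B_n$ which reads the label at $e$, returns $0$ if that label is $\ast$, and otherwise returns the marginal on the copies of $H$ at the vertices $(w_g)_{g\in F}$. It is completely positive and does not increase the trace. It sends $\om'_{B_n}$ to $\mu\{\lambda\ne\ast\}\cdot\om_F$, because those vertices lie in the real component of $e$. Hence the expectation of $|V|^{-1}\sum_{v\in V_0}\rho_{\pi(F)v}$ is within $O(\delta)$ of $\om_F$. Replace the random outcome by a disjoint union of outcomes, as in the proof of Lemma~\ref{lem:mix}, and take $\delta$ small.
\end{proof}

\begin{rmk}
Let $G$ be the fundamental group of a closed orientable surface of genus at least two. Lazarovich, Levit and Minsky~\cite{LLM} show that every sequence of approximate actions of $G$ on finite sets becomes a sequence of true actions after adding $o(|V|)$ points and changing each generator at $o(|V|)$ points. So in this case we may take $\pi$ in Theorem~\ref{thm:D} to be a homomorphism. In physical terms, every invariant state on such a hyperbolic lattice is a limit of states with periodic boundary conditions. \fin
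\end{rmk}

\chapter{Further directions and open problems}

\section{Rates and pure tensors}

The exhaustion in Proposition~\ref{prop:all} gives no explicit bound on the dimensions of the legs. So the algorithm in Theorem~\ref{thm:C} comes with no explicit bound on its running time.

\begin{prob}
How large must the legs be in order to approximate every invariant state to within $\eps$ on a given ball? What is the complexity of approximating $e(h)$?
\end{prob}

Our vertex states $\psi$ are mixed, whereas numerical work on ground states usually takes them to be pure and adds no ancillas.

\begin{prob}
Does Theorem~\ref{thm:B} still hold if $\psi$ and each $\Phi_s$ must have rank one?
\end{prob}

\section{Random graphs and other groups}

The graphs in Theorem~\ref{thm:A} depend on $\om$. This is unavoidable even for classical states: a proper two-colouring of a regular tree of degree at least three cannot be imitated on a typical random regular graph. Classically, Bowen's f-invariant gives the growth rate of the expected number of models on a uniformly random action~\cite{Bow10}.

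\begin{prob}
What is the exponential rate of the probability that a uniformly random finite $\G$-set carries a state whose empirical marginals are close to those of $\om$? Is it related to the noncommutative f-invariants of~\cite{Shl26}?
\end{prob}

Finally, the proof of Theorem~\ref{thm:D} depends on a tree at every stage.

\begin{prob}
Suppose that every invariant probability measure on a finite-alphabet shift over $G$ can be modelled along some sofic approximation. Must the same be true of every invariant quantum state on $G$?
\end{prob}

\end{document}
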